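\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx,booktabs,parskip}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Robust Contextual Pricing in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We consider $T$ rounds of contextual pricing with linear valuations in dimension $d$, where an adversary can falsify the sale feedback in $C$ rounds. Castiglioni and Stradi (2026) obtained regret $\cO(Cd+d^2\log T)$ in time exponential in $d$, and asked for a polynomial-time algorithm. We give one, and it has smaller regret:
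\[
\cO\Big(d\log d+d(C+1)\Big(1+\frac{\log\log T}{\log(C+2)}\Big)\Big).
\]
For any fixed $\gamma>0$, this becomes the optimal $\cO(Cd)$ once $C\ge\log d+\log^\gamma T$. A second algorithm is deterministic and attains $\cO(Cd+d^2\log T)$ with only $\cO(d^2)$ operations per round. When $C$ is unknown, we obtain $\cO(Cd+d\log T\log(3/\delta))$ with probability $1-\delta$, again in polynomial time. The same tools give an efficient algorithm for robust contextual search with $\epsilon$-ball loss $\cO(Cd+d\log(2d/\epsilon))$. For that problem we also show that the optimal loss $\cO(C+d\log(1/\epsilon))$ is out of reach in polynomial time, assuming that learning parity with noise is subexponentially hard.
\end{abstract}

\tableofcontents

\section{Introduction}

A seller in the dynamic pricing problem~\cite{KL03} posts one price per round and learns a single bit: whether the buyer accepted it.

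In the \emph{contextual} version, round $t$ comes with a feature vector $u_t\in\R^d$, possibly picked by an adversary. The buyer values the item at $v_t=\ip{\theta^\star}{u_t}$ for a hidden $\theta^\star$, and the seller chooses prices $p_t$ so as to minimize
\[
R_T=\sum_{t=1}^T\big(v_t-p_t\,\mathbb I\{p_t\le v_t\}\big).
\]
With reliable feedback, regret $\cO(d\log\log T+d\log d)$ is attainable in polynomial time, and $\Omega(d\log\log T)$ is unavoidable~\cite{LPS21}.

Suppose now that up to $C$ bits are falsified. A cutting-plane algorithm may then discard $\theta^\star$ for good. A black-box reduction repairs this, but multiplies the regret by $C$~\cite{GGPS25}. Castiglioni and Stradi~\cite{CS26} recently separated $C$ from $T$, with regret $\cO(Cd+d^2\log T)$. Their algorithms use the density method of~\cite{PPS22} and take time $\cO(T^d\poly(d,T))$ per round. They ask whether the dependence on $d$ can be improved, and they raise a second question:
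\begin{quote}
\emph{Can corruption and horizon be decoupled by an algorithm that runs in polynomial time?}
\end{quote}
We answer both questions positively with the same algorithm. It was suggested in~\cite{CS26} that polynomial time would require giving up densities. Our algorithm keeps a density, but takes it from a family that is heavy-tailed enough to recover from a lie and convex enough to be sampled.

\subsection{Our Results and Techniques}

\subsubsection*{Known Corruption Budget}

\begin{theorem*}[Theorem~\ref{thm:main}]
There is an algorithm that knows $C$, runs in time $\poly(d,T,\log(1/\delta))$ per round, and with probability at least $1-\delta$ has regret
\[
R_T=\cO\Big(d\log d+d(C+1)\Big(1+\frac{\log\log T}{\log(C+2)}\Big)\Big).
\]
\end{theorem*}

For every fixed $\gamma>0$, the bound is $\cO(Cd+d\log d+d\log^\gamma T)$. At $C=0$ it is the bound of~\cite{LPS21}. For $C\ge\log d+\log^\gamma T$ it is $\cO(Cd)$, which no algorithm can improve when $T\ge d^2(C+1)$, whatever its running time (Proposition~\ref{prop:lower}). In this regime, efficiency costs only a constant factor in the regret.

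\paragraph{Convex Penalties}
We maintain a convex function $f\ge1$ on the unit ball, together with the density proportional to $f^{-(d+1)}$. After each answer we add to $f$ a hinge that vanishes on the halfspace consistent with the answer. We call this a \emph{soft cut}. Its slope is chosen so that $f$ grows by at most a constant factor at every point. Hence a lie multiplies $f(\theta^\star)$ by at most a constant, however far $\theta^\star$ is from the bulk of the density.

The main observation is that such a mild cut still removes a constant fraction of the mass. Indeed, $f^{-(d+1)}$ is the projection of a density $e^{-F}$ on a cone in dimension $d+1$, where $F$ is subadditive. Such a density changes slowly under translations, so it cannot pile up next to the cutting hyperplane. The same lift reduces sampling from $f^{-(d+1)}$ to sampling from a convex body. This already gives regret $\cO(Cd+d\log T)$, in time $\poly(d,C,\log T)$ per round.

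\paragraph{Cheap Exploration}
If the valuation is already known to within $\rho^2$, a sale is cheap and a refusal is expensive. We therefore cut at the $\rho$-quantile, so that each refusal removes almost all of the mass. With $\cO(d(C+1))$ refusals, the accuracy improves from $\rho^2$ to $\rho^{2(C+2)}$. About $\log\log T/\log(C+2)$ such levels reach accuracy $1/T$.

\paragraph{Ellipsoids}
If the penalty is restricted to be a Euclidean norm minus a linear function, no sampling is needed. The result is an ellipsoid method that tolerates lies.

\begin{theorem*}[Theorem~\ref{thm:ellipsoid}]
There is a deterministic algorithm that knows $C$, performs $\cO(d^2)$ arithmetic operations per round, and has regret $\cO(Cd+d^2\log T)$.
\end{theorem*}

This is the guarantee of~\cite{CS26}, at the cost per round of the non-robust ellipsoid algorithm of~\cite{CLP20}.

\subsubsection*{Unknown Corruption Budget}

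As in~\cite{CS26}, when $C$ is unknown the adversary must decide whether to corrupt a round before seeing the price.

\begin{theorem*}[Theorem~\ref{thm:unknown}]
There is an algorithm that does not know $C$, runs in time $\poly(d,C,\log(T/\delta))$ per round, and with probability at least $1-\delta$ has regret $\cO(Cd+d\log T\log(3/\delta))$.
\end{theorem*}

We keep an estimate of $C$ and raise it whenever a prediction is contradicted. To expose predictions that are too low, we use the randomized checks of~\cite{CS26}.

\paragraph{Contextual Search and a Computational Lower Bound}
For the $\epsilon$-ball loss, the optimal rate is $\cO(C+d\log(1/\epsilon))$, and it is attained in exponential time~\cite{PPS22}. We obtain $\cO(Cd+d\log(2d/\epsilon))$ in polynomial time, without knowing $C$ (Theorem~\ref{thm:search}). Some loss is necessary: under a standard assumption on learning parity with noise, no polynomial-time algorithm can keep the cost of a corrupted round below $2^{(\log d)^{1/6}}$ (Theorem~\ref{thm:hard}).

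\subsection{Related Works and Why Existing Techniques Fail}

\paragraph{Feasible-Set Methods}
Algorithms for the uncorrupted problem keep a convex set of candidates~\cite{CLP20,LPV18,PS18,LPS21}. With $C$ lies, the candidates are the parameters that violate at most $C$ answers, and this set is not convex. We borrow from this literature the unbalanced cuts and the doubly exponential scales~\cite{KL03,PS18,LPS21}. The use of random samples to place a cut comes from~\cite{BV04}.

\paragraph{Density-Based Methods}
Reweighting candidates, instead of removing them, goes back to searching with lies~\cite{RMKWS80}. It was brought to contextual search in~\cite{PPS22}. Their algorithm for the $\epsilon$-ball loss multiplies entire halfspaces by constants, which destroys convexity. Their log-concave algorithm is efficient, as is the recent method of~\cite{Sak26}, but both control the sum of absolute errors. That is not enough for pricing, where an arbitrarily small overestimate loses the whole sale. Densities of the form $f^{-(d+1)}$ belong to Borell's class of convex measures~\cite{Bor75}.

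\paragraph{Robust Pricing}
The first bounds for corrupted contextual pricing appear in~\cite{KLPS23}. They were improved to $\cO(Cd\log\log T)$ in~\cite{GGPS25}, where $\cO(C+d\log\log T)$ is also ruled out. Corruption and horizon were decoupled in~\cite{KSCM26} without contexts, and in~\cite{CS26} with contexts. Table~\ref{tab:comparison} summarizes the contextual results.

\paragraph{Other Tools}
The rank-one updates of Section~\ref{sec:ellipsoid} resemble those of the second-order and rescaled perceptrons~\cite{CCG05,DV08}. Our hardness proof adapts reductions for agnostic learning of halfspaces~\cite{KKMS08,Dan16}. In particular, grouping samples and replacing parities by low-degree polynomials are ideas from~\cite{Dan16}.

\begin{table}[t]
\centering
\caption{Guarantees for robust contextual pricing. The first two rows are as reported in~\cite{CS26}.}
\label{tab:comparison}
\renewcommand{\arraystretch}{1.35}
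\resizebox{\textwidth}{!}{
\begin{tabular}{llll}
\toprule
Work & Regret, known $C$ & Regret, unknown $C$ & Time per round\\
\midrule
\cite{GGPS25} & $\cO(Cd\log\log T)$ & $\cO((C/\delta+\log(T/\delta))\,d\log\log T)$ & black-box reduction\\
\cite{CS26} & $\cO(Cd+d^2\log T)$ & $\cO(Cd+d^2\log T+d\log T\log(T/\delta))$ & $T^d\poly(d,T)$\\
Ours, density & $\cO\big(d\log d+d(C+1)(1+\frac{\log\log T}{\log(C+2)})\big)$ & $\cO(Cd+d\log T\log(3/\delta))$ & $\poly(d,T)$\\
Ours, ellipsoid & $\cO(Cd+d^2\log T)$ & $\cO(Cd+d^2\log T+d\log T\log(3/\delta))$ & $\cO(d^2)$\\
\bottomrule
\end{tabular}}
\end{table}

\section{Contextual Pricing}

\paragraph{Notation}
Let $\Theta$ be the Euclidean unit ball of $\R^d$. We put $n=d+1$ and $w^\star=(\theta^\star,1)\in\R^n$. We write $x_-=\max\{-x,0\}$, and $\|w\|_A=\sqrt{w^\top Aw}$ for a positive definite matrix $A$. Logarithms are natural. We will use twice that, for $x\ge0$ and $c\ge1$,
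\begin{equation}\label{eq:self}
x\le\log(1+cx)\quad\Longrightarrow\quad\log(1+cx)\le2\log c+2.
\end{equation}
This follows from $\log(1+cx)\le\log c+\log(1+x)\le\log c+1+x/2$.

\subsection{Robust Contextual Pricing and Search}

We use the model of~\cite{CS26}. A parameter $\theta^\star\in\Theta$ is fixed and hidden. In each of $T\ge3$ rounds, the adversary reveals a context $u_t\in\Theta$ with $v_t=\ip{\theta^\star}{u_t}\ge0$. The context may depend on the past. The seller posts $p_t\ge0$ and observes a bit $Y_t$. We have $Y_t=\mathbb I\{p_t\le v_t\}$, except in at most $C\le T$ \emph{corrupted} rounds, where $Y_t$ is arbitrary.

A \emph{strong} adversary decides whether to corrupt round $t$ after seeing $p_t$. A \emph{weak} adversary decides before the seller's random choices in that round, although it may pick $Y_t$ afterwards. Every round has regret in $[0,1]$, so in the upper bounds for pricing we may assume $T>d$.

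In \emph{contextual search} the protocol is the same, but $v_t$ and $p_t$ may be negative. For a given $\epsilon\in(0,1]$, the \emph{$\epsilon$-ball loss} is $\sum_t\mathbb I\{|p_t-v_t|>\epsilon\}$.

\subsection{Model of Computation}

Running time counts arithmetic operations on real numbers, including square roots, comparisons and random draws. Our upper bounds use one external result.

\begin{fact}[\cite{DFK91,LV06,GLS88}]\label{fact:convex}
Let $K\subset\R^n$ be a convex body given by a membership oracle. Suppose that $K$ contains a known ball of radius $r$ and lies in the concentric ball of radius $R$. For $\xi\in(0,1)$, each of the following takes $\poly(n,\log(R/r),\log(1/\xi))$ oracle calls and operations:
\begin{enumerate}
\item drawing a point whose law is within total variation distance $\xi$ of the uniform law on $K$;
\item computing $\max_{w\in K}\ip aw$, for a given $a$, up to additive error $\xi R\|a\|_2$.
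\end{enumerate}
\end{fact}

\section{Contextual Pricing with Convex Penalties}\label{sec:density}

\subsection{Algorithmic Approach}

All of our algorithms learn about $\theta^\star$ through the following interface.

\begin{definition}[Locator]
A \emph{locator} supports two operations. \textsc{Query}$(u)$ returns a guess $m\in[-1,1]$ and a nondecreasing \emph{radius} function $r(k)\ge0$, for $k=0,1,\dots$. \textsc{Update}$(y)$ receives an \emph{answer} $y\in\{\pm1\}$ to the last query. The answer is \emph{true} if $y(\ip{\theta^\star}u-m)\ge0$, and \emph{false} otherwise.

The locator is \emph{sound} if $|\ip{\theta^\star}u-m|\le r(k)$ whenever at most $k$ earlier answers were false. It has \emph{capacity} $N(k,\Delta)$ if every run in which all updates follow queries with $r(k)>\Delta$ contains at most $N(k,\Delta)$ updates.
\end{definition}

Algorithm~\ref{alg:basic} turns a locator into a pricing algorithm.

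\begin{algorithm}[ht]
\caption{Pricing with One Locator}\label{alg:basic}
\begin{algorithmic}[1]
\For{$t=1,\dots,T$}
\State $(m_t,r_t)\gets\textsc{Query}(u_t)$
\If{$r_t(C)\le1/T$} \Comment{Commit}
\State Post $\max\{0,m_t-1/T\}$
\Else \Comment{Explore}
\State Post $\max\{0,m_t\}$ and observe $Y_t$
\State Call \textsc{Update}$(y)$, with $y=+1$ if $m_t<0$ and $y=2Y_t-1$ otherwise
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:basic}
With a sound locator of capacity $N$, Algorithm~\ref{alg:basic} has regret at most $N(C,1/T)+2$ against a strong adversary.
\end{lemma}

\begin{proof}
False answers occur only in corrupted rounds. By soundness, every commit price lies in $[v_t-2/T,v_t]$. There are at most $N(C,1/T)$ other rounds.
\end{proof}

We now construct a locator. A \emph{penalty} is a continuous convex function $f:\Theta\to[1,\infty)$. Define
\[
Z(f)=\int_\Theta f(\theta)^{-n}\,d\theta,
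\]
and let $\nu_f$ be the probability measure on $\Theta$ with density $f^{-n}/Z(f)$. Given $u\ne0$ and $m$, define the affine function $g$ and its \emph{width} $h_f>0$ by
\[
g(\theta)=\ip u\theta-m,\qquad h_f=\max_{\theta\in\Theta}\frac{|g(\theta)|}{f(\theta)}.
\]
Algorithm~\ref{alg:density} cuts near the $\rho$-quantile of $\nu_f$ in direction $u$, with a hinge normalized by the width. The function $f$ remains a penalty after every update. We first analyze the algorithm as written, and implement lines~\ref{line:quantile} and~\ref{line:width} in Lemma~\ref{lem:time}.

\begin{algorithm}[ht]
\caption{Density Locator with Parameter $\rho\in(0,1/8]$}\label{alg:density}
\begin{algorithmic}[1]
\State Set $f\equiv1$ and $\eta=8/\rho$
\Procedure{Query}{$u$}
\State If $u=0$, return $m=0$ and $r\equiv0$
\State Find $m$ with $\rho\le\nu_f(\ip u\theta<m)\le2\rho$\label{line:quantile}
\State Find $h$ with $h_f\le h\le2h_f$\label{line:width}
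\State Return $m$ and $r(k)=(1+\eta)^kh$
\EndProcedure
\Procedure{Update}{$y$}
\State $f\gets f+\eta\,(yg)_-/h$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{A $\cO(Cd+d\log T)$ Regret Bound}

\subsubsection{Lies Do Little Damage}

\begin{lemma}\label{lem:sound}
The density locator is sound.
\end{lemma}

\begin{proof}
A true answer leaves $f(\theta^\star)$ unchanged. A false answer increases it by $\eta|g(\theta^\star)|/h\le\eta f(\theta^\star)$. After at most $k$ false answers we thus have $f(\theta^\star)\le(1+\eta)^k$. Hence $|g(\theta^\star)|\le h_ff(\theta^\star)\le r(k)$.
\end{proof}

\subsubsection{Soft Cuts Remove Mass}

We lift $f$ and $g$ to the cone $Q=\{(x,z)\in\R^d\times\R:\|x\|_2\le z\}$ by setting
\[
F(x,z)=z\,f(x/z),\qquad X(x,z)=z\,g(x/z)=\ip ux-mz,
\]
with $F(0)=0$. The function $F$ is the perspective of $f$, so it is convex and positively homogeneous. In particular, $F(w+w')\le F(w)+F(w')$ on $Q$.

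Let $\mu$ be the probability measure on $Q$ with density proportional to $e^{-F}$. Substituting $x=z\theta$ gives, for every bounded measurable $\phi$,
\begin{equation}\label{eq:lift}
\int_Q\phi(x/z)\,e^{-F(x,z)}\,dx\,dz
=\int_\Theta\phi(\theta)\int_0^\infty z^de^{-zf(\theta)}\,dz\,d\theta
=d!\int_\Theta\phi(\theta)f(\theta)^{-n}\,d\theta.
\end{equation}
Therefore $\int_Qe^{-F}=d!\,Z(f)$, and under $\mu$ the point $x/z$ has law $\nu_f$.

The next lemma is the core of the analysis. Note that its bound does not involve the dimension.

\begin{lemma}\label{lem:anti}
For every interval $I$ of length $s$, we have $\mu(X\in I)\le s/h_f$.
\end{lemma}

\begin{proof}
Since $X$ has no atoms, we may take $I$ half-open and $s>0$. Let $\theta_0$ attain the maximum that defines $h_f$, and put $w_0=(\theta_0,1)/f(\theta_0)\in Q$. Then $F(w_0)=1$ and $|X(w_0)|=h_f$.

Let $A_0=\{w\in Q:X(w)\in I\}$, and let $A_i=A_0+(is/h_f)w_0$ for $i\ge1$. These sets lie in $Q$. They are pairwise disjoint, because each step shifts $X$ by exactly $s$. By subadditivity, $F(w+(is/h_f)w_0)\le F(w)+is/h_f$, so $\mu(A_i)\ge e^{-is/h_f}\mu(A_0)$. Summing over $i\ge0$ gives
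\[
\mu(A_0)\le1-e^{-s/h_f}\le s/h_f.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:progress}
Every update multiplies $Z(f)$ by at most $1-3\rho/4$. An update with $y=-1$ multiplies it by at most $\sqrt\rho$.
\end{lemma}

\begin{proof}
The lift of the new penalty $f'$ is $F+\eta(yX)_-/h$. By~\eqref{eq:lift},
\[
\frac{Z(f')}{Z(f)}=\E_\mu\big[e^{-\eta(yX)_-/h}\big]
=\nu_f(yg\ge0)+\int_0^1\mu\Big(0<-yX<\frac h\eta\log\frac1s\Big)\,ds.
\]
By Lemma~\ref{lem:anti}, the integral is at most
\[
\frac h{\eta h_f}\int_0^1\log\frac1s\,ds\le\frac2\eta=\frac\rho4.
\]
For $y=+1$ we have $\nu_f(yg\ge0)\le1-\rho$, and the ratio is at most $1-3\rho/4$. For $y=-1$ we have $\nu_f(yg\ge0)\le2\rho$, and the ratio is at most $9\rho/4$. Since $\rho\le1/8$, this is below both $\sqrt\rho$ and $1-3\rho/4$.
\end{proof}

\subsubsection{Bounding the Number of Updates}

Let $h_1,h_2,\dots$ be the values of $h$ used in the updates so far, and put $H=1+\sum_i2\eta/h_i$. Since $|g|\le2$ on $\Theta$, we have $f\le H$.

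\begin{lemma}\label{lem:count}
Fix $k\ge0$ and $\Delta\in(0,1]$, and let $L=(k+1)\log(1/\rho)+\log(n/\Delta)$. Suppose that every update follows a query with $r(k)>\Delta$. Then, whatever the answers:
\begin{enumerate}
\item there are $\cO(nL/\rho)$ updates;
\item there are $\cO(nL/\log(1/\rho))$ updates with $y=-1$;
\item $\log H=\cO(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the first $N$ updates, and let $N_-$ of them have $y=-1$. Each has $h>\tau$, where $\tau=\Delta(1+\eta)^{-k}$. Hence $H\le1+2\eta N/\tau$. The current mass is at least $H^{-n}$ times the initial mass, so Lemma~\ref{lem:progress} gives
\begin{equation}\label{eq:count}
\max\Big\{\frac{3\rho}4N,\ \frac{\log(1/\rho)}2N_-\Big\}\le n\log H\le n\log\Big(1+\frac{2\eta N}\tau\Big).
\end{equation}
Apply~\eqref{eq:self} with $x=3\rho N/(4n)$ and $c=8\eta n/(3\rho\tau)$, so that $cx=2\eta N/\tau$. Since $1+\eta\le\rho^{-3}$, we have $\log c=\cO(L)$. The right-hand side of~\eqref{eq:count} is therefore $\cO(nL)$, and the three claims follow.
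\end{proof}

\subsubsection{Time Complexity}

\begin{lemma}\label{lem:time}
In the setting of Lemma~\ref{lem:count}, a query can be answered in time $\poly(n,1/\rho,L,\log(1/\xi))$ so that lines~\ref{line:quantile} and~\ref{line:width} of Algorithm~\ref{alg:density} hold with probability at least $1-\xi$.
\end{lemma}

\begin{proof}
Consider the convex body $K=\{w\in Q:F(w)\le1\}$. We store $f$ as a list of $\cO(nL/\rho)$ hinges, which gives a membership oracle for $K$. From $1\le f\le H$ we get
\[
\{\|x\|_2\le z\le1/H\}\subseteq K\subseteq\{\|x\|_2\le z\le1\}.
\]
Hence $K$ contains the ball of radius $1/(3H)$ centered at $(0,2/(3H))$, and lies in the concentric ball of radius $2$. Since $\log H=\cO(L)$, Fact~\ref{fact:convex} applies within the stated time.

If $(x,z)$ is uniform on $K$, then $\theta=x/z$ has density proportional to $\int_0^{1/f(\theta)}z^d\,dz=f(\theta)^{-n}/n$. So $\theta$ has law $\nu_f$. Draw $\cO(\rho^{-1}\log(2/\xi))$ such points, with total variation errors summing to at most $\xi/2$. Let $m$ be the empirical $(3\rho/2)$-quantile of $\ip u\theta$. The law of $\ip u\theta$ has no atoms, so Chernoff bounds show that line~\ref{line:quantile} holds with probability at least $1-\xi$.

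Finally, $h_f=\max_K|X|$ by homogeneity. The inner ball gives $h_f\ge\|(u,-m)\|_2/(3H)$. Maximizing $X$ and $-X$ over $K$ with accuracy parameter of order $1/H$ therefore yields $h$.
\end{proof}

From now on we analyze runs in which any inaccurate output of a query is replaced by an accurate one. If $\xi$ is $\delta$ divided by the number of queries, such a run coincides with the real one with probability at least $1-\delta$. Both the regret bounds and the time bounds hold on that event.

\subsubsection{Final Result}

With $\rho=1/8$, Lemma~\ref{lem:count} gives the capacity
\begin{equation}\label{eq:cap-density}
N(k,\Delta)=\cO\big(kd+d\log(2d/\Delta)\big).
\end{equation}
Lemmas~\ref{lem:basic}, \ref{lem:sound} and~\ref{lem:time}, together with $T>d$, now prove the following.

\begin{theorem}\label{thm:warmup}
Run Algorithm~\ref{alg:basic} with the density locator and $\rho=1/8$. Against a strong adversary, with probability at least $1-\delta$, it has regret $\cO(Cd+d\log T)$ and takes time $\poly(d,C,\log(T/\delta))$ per round.
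\end{theorem}

\section{From $\log T$ to $\log\log T$}

Algorithm~\ref{alg:basic} pays a constant for each exploration round. In this section we arrange for most exploration rounds to end in a sale at a nearly optimal price.

\subsection{Algorithmic Approach}

Define
\[
\rho_0=\frac18,\qquad\Delta_0=\frac1{(8n)^2},\qquad
\rho_j=\sqrt{\Delta_{j-1}},\qquad\Delta_j=\Delta_{j-1}^{\,C+2}\quad(j\ge1).
\]
Let $J$ be the first index with $\Delta_J\le1/T$. Since $\log(1/\Delta_j)\ge(C+2)^j$, we have
\begin{equation}\label{eq:levels}
J\le1+\frac{\log\log T}{\log(C+2)},\qquad\text{and}\qquad\frac1{\sqrt T}<\rho_j\le\frac1{8n}\quad\text{for }1\le j\le J.
\end{equation}
Algorithm~\ref{alg:main} keeps a separate density locator for each level $j$. It explores at the first level that cannot certify its target accuracy $\Delta_j$. It never posts less than the lower bound $\ell$ certified by the previous level.

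\begin{algorithm}[ht]
\caption{Robust Contextual Pricing}\label{alg:main}
\begin{algorithmic}[1]
\State For $j=0,\dots,J$, create a density locator with parameter $\rho_j$
\For{$t=1,\dots,T$}
\State Observe $u_t$ and set $\ell\gets0$
\For{$j=0,\dots,J$}
\State $(m,r)\gets\textsc{Query}_j(u_t)$
\If{$r(C)\le\Delta_j$} \Comment{Level $j$ passes}
\State $\ell\gets\max\{0,m-\Delta_j\}$
\Else \Comment{Explore at level $j$}
\State Post $\max\{\ell,m\}$ and observe $Y_t$
\State Call $\textsc{Update}_j(y)$, with $y=+1$ if $m<\ell$ and $y=2Y_t-1$ otherwise
\State Go to round $t+1$
\EndIf
\EndFor
\State Post $\ell$ \Comment{Commit}
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{The Regret Bound}

\begin{lemma}\label{lem:valid}
In every round, $\ell\le v_t$ at all times. Just after level $j$ passes, $v_t-\ell\le2\Delta_j$.
\end{lemma}

\begin{proof}
We show by induction on $t$ that the claim holds and that false answers occur only in corrupted rounds. By the induction hypothesis, each locator has received at most $C$ false answers before round $t$. If level $j$ passes, soundness gives $|v_t-m|\le\Delta_j$. Together with $v_t\ge0$, this proves the claim.

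Now consider the answer given in round $t$, if there is one. If $m<\ell$, then $m<v_t$ and the answer $+1$ is true. Otherwise the posted price is $m$, and the answer is true unless the round is corrupted.
\end{proof}

\begin{lemma}\label{lem:level}
The uncorrupted rounds that explore at level $j$ have total regret $\cO(d(C+1)+d\log d)$ if $j=0$, and $\cO(d(C+1))$ if $j\ge1$.
\end{lemma}

\begin{proof}
For $j=0$, the number of such rounds is bounded by~\eqref{eq:cap-density} with $k=C$ and $\Delta=\Delta_0$.

For $j\ge1$, apply Lemma~\ref{lem:count} with $k=C$ and $\Delta=\Delta_j=\rho_j^{2(C+2)}$. Since $n\le1/\rho_j$, we have $L\le3(C+2)\log(1/\rho_j)$. There are thus $\cO(n(C+1))$ rounds with $y=-1$, and each has regret at most $1$.

An uncorrupted round with $y=+1$ ends in a sale at a price of at least $\ell$. By Lemma~\ref{lem:valid}, its regret is at most $2\Delta_{j-1}=2\rho_j^2$. These rounds cost in total
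\[
2\rho_j^2\cdot\cO\Big(\frac{n(C+1)\log(1/\rho_j)}{\rho_j}\Big)=\cO(n(C+1)).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Against a strong adversary, with probability at least $1-\delta$, Algorithm~\ref{alg:main} has regret
\[
R_T=\cO\Big(d\log d+d(C+1)\Big(1+\frac{\log\log T}{\log(C+2)}\Big)\Big)
\]
and takes time $\poly(d,T,\log(1/\delta))$ per round.
\end{theorem}

\begin{proof}
Corrupted rounds cost at most $C$. By Lemma~\ref{lem:valid}, commit rounds cost at most $2\Delta_JT\le2$. For the other rounds, sum Lemma~\ref{lem:level} over the levels and use~\eqref{eq:levels}.

A round makes at most $J+1$ queries. Each has $1/\rho_j\le\max\{8,\sqrt T\}$ and $L=\cO((C+1)\log T)$. The time bound follows from Lemma~\ref{lem:time} and $C\le T$.
\end{proof}

To obtain the form quoted in the introduction, fix $\gamma>0$. If $C+2\ge\log^{\gamma/2}T$, the fraction in the theorem is at most $2/\gamma$. Otherwise, $(C+1)(1+\log\log T)=\cO(\log^\gamma T)$.

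\section{From Sampling to Ellipsoids}\label{sec:ellipsoid}

\subsection{Algorithmic Approach}

We now work directly with a lifted penalty of the form
\[
F(w)=\|w\|_A-\ip bw,\qquad\text{where }\|b\|_{A^{-1}}\le\tfrac12.
\]
The constraint on $b$ ensures that $F(w)\ge\|w\|_A/2$. The set $\{F\le1\}$ is an ellipsoid, and its center is a multiple of $A^{-1}b$. Algorithm~\ref{alg:ellipsoid} cuts along a hyperplane through the origin and this center. It then rescales $A$ and $b$ slightly, so that the origin stays well inside the ellipsoid. This is what limits the damage done by a lie.

\begin{algorithm}[ht]
\caption{Ellipsoid Locator}\label{alg:ellipsoid}
\begin{algorithmic}[1]
\State Set $A=I_n$, $b=0$ and $\kappa=1/(16n)$
\Procedure{Query}{$u$}
\State Define the affine function $\psi(s)=\ip{(u,-s)}{A^{-1}b}$
\State If $\psi(1)\ge0$, set $m=1$ and force the answer to this query to be $-1$
\State Else, if $\psi(-1)\le0$, set $m=-1$ and force the answer to be $+1$
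\State Else, let $m\in(-1,1)$ be the root of $\psi$
\State Set $a=(u,-m)$ and $h=\|a\|_{A^{-1}}$; return $m$ and $r(k)=3(1+4\kappa)^kh$
\EndProcedure
\Procedure{Update}{$y$}
\State Replace $y$ by the forced answer, if there is one, and set $g=ya/h$
\State $A\gets(1-4\kappa^2)^2(A+2\kappa gg^\top)$ and $b\gets(1-6\kappa^2)(b+\kappa g)$
\EndProcedure
\end{algorithmic}
\end{algorithm}

Forced answers are true, because $|\ip{\theta^\star}u|\le1$. In all three cases $y\psi(m)\le0$. Every update therefore satisfies
\begin{equation}\label{eq:g}
\|g\|_{A^{-1}}=1,\qquad\ip g{A^{-1}b}\le0,
\end{equation}
and a true answer satisfies $\ip g{w^\star}\ge0$.

\subsection{A $\cO(Cd+d^2\log T)$ Regret Bound}

\begin{lemma}\label{lem:ell-sound}
Each update preserves $\|b\|_{A^{-1}}\le1/2$, and the new penalty satisfies $F'(w)\le F(w)+2\kappa\ip gw_-$ for all $w$. Consequently, the ellipsoid locator is sound.
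\end{lemma}

\begin{proof}
Let $A_1=A+2\kappa gg^\top$ and $b_1=b+\kappa g$. By $A_1\succeq A$ and~\eqref{eq:g},
\[
\|b_1\|_{A_1^{-1}}^2\le\|b_1\|_{A^{-1}}^2\le\tfrac14+\kappa^2,\qquad\text{so}\qquad\|b_1\|_{A_1^{-1}}\le\tfrac12(1+2\kappa^2)\le\tfrac23.
\]
The rescaling multiplies this norm by $(1-6\kappa^2)/(1-4\kappa^2)\le1-2\kappa^2$, which brings it back below $1/2$.

Let $F_1(w)=\|w\|_{A_1}-\ip{b_1}w$. Since $\|b_1\|_{A_1^{-1}}\le2/3$,
\[
F'(w)-F_1(w)=-4\kappa^2\|w\|_{A_1}+6\kappa^2\ip{b_1}w\le0.
\]
By~\eqref{eq:g} we have $|\ip gw|\le\|w\|_A$. Hence, for $w\ne0$,
\[
\|w\|_{A_1}\le\|w\|_A+\frac{\kappa\ip gw^2}{\|w\|_A}\le\|w\|_A+\kappa|\ip gw|.
\]
It follows that $F_1(w)\le F(w)+\kappa|\ip gw|-\kappa\ip gw=F(w)+2\kappa\ip gw_-$.

A true answer therefore does not increase $F(w^\star)$. A false answer increases it by at most $2\kappa\|w^\star\|_A\le4\kappa F(w^\star)$. Initially $F(w^\star)\le\sqrt2$. After at most $k$ false answers,
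\[
|\ip{\theta^\star}u-m|=|\ip a{w^\star}|\le h\|w^\star\|_A\le2hF(w^\star)\le2\sqrt2(1+4\kappa)^kh\le r(k).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:ell-count}
For $\Delta\in(0,1]$, the ellipsoid locator has capacity $N(k,\Delta)=\cO(kd+d^2\log(2/\Delta))$.
\end{lemma}

\begin{proof}
By~\eqref{eq:g}, an update multiplies $\det A$ by
\[
(1-4\kappa^2)^{2n}(1+2\kappa)\ge(1-8n\kappa^2)(1+2\kappa)=(1-\kappa/2)(1+2\kappa)\ge e^\kappa,
\]
where we used $\kappa\le1/32$. Every update has $h>\tau$, with $\tau=\Delta e^{-4\kappa k}/3$. Since $\|a\|_2^2\le2$, an update increases the trace of $A$ by at most $4\kappa/\tau^2$. After $N$ updates, the arithmetic-geometric mean inequality gives
\[
e^{\kappa N}\le\det A\le\Big(1+\frac{4\kappa N}{n\tau^2}\Big)^n.
\]
Applying~\eqref{eq:self} with $x=\kappa N/n$ and $c=4/\tau^2$ yields $N=\cO(n^2(\kappa k+\log(2/\Delta)))$. The claim follows from $\kappa=1/(16n)$.
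\end{proof}

\begin{theorem}\label{thm:ellipsoid}
Algorithm~\ref{alg:basic} with the ellipsoid locator is deterministic. It has regret $\cO(Cd+d^2\log T)$ against a strong adversary, and it uses $\cO(d^2)$ operations per round.
\end{theorem}

\begin{proof}
The regret bound follows from Lemmas~\ref{lem:basic}, \ref{lem:ell-sound} and~\ref{lem:ell-count}. It is enough to store $b$ and $A^{-1}$, and the latter is updated with the Sherman--Morrison formula.
\end{proof}

\section{Handling Unknown $C$}

Throughout this section the locator is either the density locator with $\rho=1/8$ or the ellipsoid locator, and $N(k,\Delta)$ is its capacity.

\subsection{Algorithmic Approach}

Algorithm~\ref{alg:unknown} replaces $C$ by a counter $k$, which increases whenever the feedback contradicts a committed prediction. A prediction that is too low can be contradicted only by posting a higher price. To decide when to do so, we use the matrix counter of~\cite[Section~5]{CS26}. Lemmas~\ref{lem:checks} and~\ref{lem:commit} follow their analysis. We give full proofs, in which a stopping time replaces their union bound and improves $\log(T/\delta)$ to $\log(3/\delta)$.

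\begin{algorithm}[ht]
\caption{Robust Contextual Pricing with Unknown Corruption}\label{alg:unknown}
\begin{algorithmic}[1]
\State Set $\beta=16\log(3/\delta)$, $\alpha=1-8/\beta$, $k=0$ and $M=I_n$
\For{$t=1,\dots,T$}
\State $(m_t,r_t)\gets\textsc{Query}(u_t)$
\If{$r_t(k)>1/T$}
\State Explore as in Algorithm~\ref{alg:basic}
\Else \Comment{Commit}
\State Set $\tilde v_t=\max\{0,m_t\}$, $a_t=(u_t,-\tilde v_t)$, $\gamma_t=\|a_t\|_{M^{-1}}$, $q_t=\min\{1,\beta\gamma_t\}$
\State With probability $q_t$ post $U_t=\tilde v_t+2/T$; otherwise post $L_t=\max\{0,\tilde v_t-1/T\}$
\State If $a_t\ne0$, set $M\gets M+a_ta_t^\top/\gamma_t$ \Comment{Insertion}
\If{a sale is reported at $U_t$, or no sale is reported at $L_t$} \Comment{Failure}
\State $k\gets k+1$ and $M\gets\alpha^2M$
\EndIf
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

Let $I_t$ indicate that $U_t$ is posted, and set $I_t=q_t=\gamma_t=0$ in exploration rounds. Let $\mathcal F_t$ contain everything determined before the coin toss of round $t$. Against a weak adversary, this includes whether round $t$ is corrupted. Given $\mathcal F_t$, the variable $I_t$ is Bernoulli with mean $q_t$.

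\subsection{Bounding Failures and Upper-Price Rounds}

\begin{lemma}\label{lem:failures}
There are at most $2C$ failures and at most $N(2C,1/T)$ exploration rounds.
\end{lemma}

\begin{proof}
A failure in an uncorrupted round implies $|v_t-m_t|\ge|v_t-\tilde v_t|>1/T\ge r_t(k)$. By soundness, more than $k$ answers were false, so $k<C$ at that moment. Each failure increases $k$, so there are at most $C$ failures of this kind. At most $C$ more occur in corrupted rounds. Hence $k\le2C$ throughout, and every update follows a query with $r_t(2C)>1/T$.
\end{proof}

Let $\overline M$ be the matrix obtained from $M$ by an insertion. Since $|\ip{a_t}w|\le\gamma_t\|w\|_M$, we have $\|w\|_{\overline M}^2\le\|w\|_M^2+|\ip{a_t}w|\,\|w\|_M$. Therefore
\begin{equation}\label{eq:insert}
\|w\|_M\le\|w\|_{\overline M}\le\|w\|_M+|\ip{a_t}w|.
\end{equation}

\begin{lemma}\label{lem:checks}
With probability at least $1-\delta/3$,
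\[
\sum_tI_t\le\overline N:=8\beta n\log(1+2T)+256\,nC+\log(3/\delta).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:insert} and $\|a_t\|_2\le2$, the eigenvalues of $M$ never exceed $(1+2T)^2$. An insertion multiplies $\det M$ by $1+\gamma_t$, and a failure multiplies it by $\alpha^{2n}$. Since $\beta\ge16$, we have $\log(1/\alpha)\le16/\beta$. With Lemma~\ref{lem:failures}, this gives
\[
\sum_t\log(1+\gamma_t)\le2n\log(1+2T)+64\,nC/\beta.
\]
Also $q_t\le\beta\min\{1,\gamma_t\}\le2\beta\log(1+\gamma_t)$, so $\sum_tq_t\le4\beta n\log(1+2T)+128\,nC$.

Finally, $\E[e^{I_t-2q_t}\mid\mathcal F_t]\le1$. By Markov's inequality, $\sum_tI_t\le2\sum_tq_t+\log(3/\delta)$ with probability at least $1-\delta/3$.
\end{proof}

\subsection{Bounding the Regret of the Commit Rounds}

\begin{lemma}\label{lem:commit}
Against a weak adversary, with probability at least $1-2\delta/3$, the commit rounds have total regret $\cO(C+\overline N)$.
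\end{lemma}

\begin{proof}
\textbf{Step 1. Reduction to underestimates.}
In a commit round, let $e_t=v_t-\tilde v_t=\ip{a_t}{w^\star}\in[-1,1]$. Call the round \emph{exposed} if it is uncorrupted, $e_t\ge2/T$ and $q_t<1$. This is determined by $\mathcal F_t$. Let $E_s$ be the sum of $e_t$ over the exposed rounds $t\le s$.

Work on the event of Lemma~\ref{lem:checks}. At most $3C+\overline N$ commit rounds are corrupted, post $U_t$, or fail. Every other commit round has $q_t<1$ and ends in a sale at $L_t$. Its regret is at most $e_t+1/T$, and if it is not exposed then $|e_t|\le2/T$. We draw two conclusions:
\begin{itemize}
\item the commit rounds have regret at most $3C+\overline N+E_T+3$;
\item the sum of $|e_t|$ over the non-exposed commit rounds is at most $x-3$, where $x=3C+\overline N+5$.
\end{itemize}
It remains to show that $E_T<x$.

\textbf{Step 2. Concentration.}
Let $\Phi_t=\|w^\star\|_M$ at the start of round $t$. Put $z_t=\min\{1,\Phi_t/(2x)\}$ in exposed rounds, and $z_t=0$ otherwise. Since $e^{-z}\le1-z/2$ on $[0,1]$, we have $\E[e^{q_tz_t/2-I_tz_t}\mid\mathcal F_t]\le1$. By Ville's inequality for nonnegative supermartingales, with probability at least $1-\delta/3$,
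\begin{equation}\label{eq:ville}
\sum_{t\le s}I_tz_t\ge\frac12\sum_{t\le s}q_tz_t-\frac\beta{16}\qquad\text{for all }s\le T.
\end{equation}
We work on this event as well.

\textbf{Step 3. Too many underestimates would make $\Phi$ negative.}
Suppose that $E_T\ge x$, and let $s$ be the first round with $E_s\ge x$. Then $E_s\le x+1$. By~\eqref{eq:insert}, a commit round increases $\Phi$ by at most $|e_t|$. The initial value of $\Phi$ plus all these increments up to round $s$ is at most
\[
\sqrt2+(x+1)+(x-3)\le2x.
\]
In particular, $z_t=\Phi_t/(2x)$ in every exposed round $t\le s$.

An exposed round with $I_t=1$ is a failure. By~\eqref{eq:insert}, the discount then subtracts at least $(1-\alpha)\Phi_t=16xz_t/\beta$ from $\Phi$. Since $\Phi_{s+1}\ge0$, we obtain $\sum_{t\le s}I_tz_t\le\beta/8$.

On the other hand, an exposed round has $q_t\Phi_t=\beta\gamma_t\Phi_t\ge\beta e_t$ by the Cauchy--Schwarz inequality. Hence $\sum_{t\le s}q_tz_t\ge\beta E_s/(2x)\ge\beta/2$. Now~\eqref{eq:ville} gives $\sum_{t\le s}I_tz_t\ge3\beta/16$, a contradiction.
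\end{proof}

\subsection{Final Result}

\begin{theorem}\label{thm:unknown}
Against a weak adversary, with probability at least $1-\delta$, Algorithm~\ref{alg:unknown} satisfies the following.
\begin{enumerate}
\item With the density locator, it has regret $\cO(Cd+d\log T\log(3/\delta))$ and takes time $\poly(d,C,\log(T/\delta))$ per round.
\item With the ellipsoid locator, it has regret $\cO(Cd+d^2\log T+d\log T\log(3/\delta))$ and uses $\cO(d^2)$ operations per round.
\end{enumerate}
\end{theorem}

\begin{proof}
Allot probability $\delta/3$ to inaccurate queries. By Lemmas~\ref{lem:failures} and~\ref{lem:commit}, the regret is at most $N(2C,1/T)+\cO(C+\overline N)$. Substitute~\eqref{eq:cap-density} or Lemma~\ref{lem:ell-count}. Maintaining $M^{-1}$ takes $\cO(d^2)$ operations per round.
\end{proof}

For $\delta=1/T$, the resulting $\log^2T$ term is necessary even when $d=1$~\cite[Theorem~6.1]{CS26}.

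\subsection{Contextual Search}

For the $\epsilon$-ball loss, checking a correct prediction is free. This makes the algorithm simpler, and it lets us handle a strong adversary.

\begin{theorem}\label{thm:search}
There is an algorithm for contextual search that does not know $C$ and has expected $\epsilon$-ball loss $\cO(Cd+d\log(2d/\epsilon))$ against a strong adversary. It takes time $\poly(d,C,\log(T/\epsilon))$ per round. Expected loss $\cO(Cd+d^2\log(2/\epsilon))$ is attainable with $\cO(d^2)$ operations per round.
\end{theorem}

\begin{proof}
Keep a counter $k$, initially $0$. If $r_t(k)>\epsilon/4$, guess $m_t$ and call \textsc{Update}$(2Y_t-1)$. Otherwise commit: guess $m_t+\epsilon/2$ or $m_t-\epsilon/2$, each with probability $1/2$. Declare a failure, and increase $k$, if $Y_t=1$ at the upper guess or $Y_t=0$ at the lower guess.

An uncorrupted failure implies $|v_t-m_t|\ge\epsilon/2>r_t(k)$. As in Lemma~\ref{lem:failures}, there are at most $2C$ failures and at most $N(2C,\epsilon/4)$ updates.

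A commit round can incur a loss only if $|v_t-m_t|>\epsilon/2$. In such a round, with probability $1/2$ the guess lies between $m_t$ and $v_t$, and the round is then corrupted or a failure. This happens at most $3C$ times, so the expected number of such rounds is at most $6C$.

Allowing inaccurate queries with total probability $1/T$, the expected loss is at most $N(2C,\epsilon/4)+6C+1$. The two locators give the two bounds.
\end{proof}

\section{The Price of a Corrupted Round}

All of our bounds charge $\cO(d)$ for each corrupted round. For pricing against a strong adversary, a simple argument shows that this cannot be avoided. In particular, the target $\cO(C+d\log T)$ proposed in~\cite{CS26} is unattainable in that model.

\begin{proposition}\label{prop:lower}
Let $d\ge2$ and $T\ge d^2(C+1)$. Every pricing algorithm, even one that is randomized and knows $C$, has expected regret at least $(d-1)(C+1)/4$ against some strong adversary.
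\end{proposition}

\begin{proof}
Let $e_1,\dots,e_d$ be the canonical basis. Present the contexts $u^{(i)}=(e_i+e_d)/\sqrt2$, for $1\le i\le d-1$, in a fixed order and at least $d(C+1)$ times each. In the base instance, $\theta^\star=e_d/\sqrt2$ and no round is corrupted, so all valuations equal $1/2$. Let $N_i$ be the number of prices above $1/2$ posted on $u^{(i)}$ in this instance. Each such price costs $1/2$. If $\mathbb P(N_i>C)\ge1/2$ for every $i$, the claim follows.

Otherwise, fix $i$ with $\mathbb P(N_i\le C)>1/2$ and take $\theta^\star=u^{(i)}$. The valuation is now $1$ on $u^{(i)}$, and still $1/2$ on the other contexts. The adversary reports no sale the first $C$ times that a price above $1/2$ is posted on $u^{(i)}$. With the same random choices, the two runs coincide whenever $N_i\le C$. In that case at least $(d-1)(C+1)$ rounds have valuation $1$ and price at most $1/2$, and the claim follows again.
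\end{proof}

For contextual search there is no such obstacle, since loss $\cO(C+d\log(1/\epsilon))$ is achievable~\cite{PPS22}. We show that there is a computational one. It rests on the subexponential hardness of learning parity with noise (LPN), for which the best known algorithm takes time $2^{\cO(k/\log k)}$~\cite{BKW03}.

\begin{assumption}\label{ass:lpn}
Let $S\subseteq\{1,\dots,k\}$ be a uniformly random secret set. An LPN sample is a pair $(x,\xi\prod_{i\in S}x_i)$, where $x$ is uniform in $\{\pm1\}^k$ and $\xi$ is an independent sign that equals $-1$ with probability $1/8$. No algorithm running in time $2^{\cO(k^{3/4})}$ distinguishes, with constant advantage for all large $k$, independent LPN samples from independent uniform elements of $\{\pm1\}^{k+1}$.
\end{assumption}

The reduction below is black-box, so it applies in whichever model of computation the assumption is made.

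\begin{theorem}\label{thm:hard}
Under Assumption~\ref{ass:lpn}, no algorithm for contextual search runs in time $\poly(d,1/\epsilon,T)$ and has expected $\epsilon$-ball loss at most
\[
2^{(\log d)^{1/6}}\,C+\poly(d,1/\epsilon,\log T).
\]
This holds even if $C$ is known, and the contexts and the corrupted rounds are fixed in advance.
\end{theorem}

\begin{proof}
Suppose that such a learner exists. Let $k$ be large, let $q$ be the least odd integer with $q\ge k^{1/7}$, and let $w=\lceil\sqrt{kq}\rceil$.

\textbf{Step 1. A polynomial that usually computes the parity.}
Let $j(x)=\sum_{i\in S}(1-x_i)/2$, so that $\prod_{i\in S}x_i=(-1)^{j(x)}$. Call $x$ \emph{typical} if $|j(x)-|S|/2|\le w$. By Hoeffding's inequality, a uniform $x$ is atypical with probability at most $2e^{-2q}$.

Let $P$ be the polynomial of degree at most $2w$ that interpolates $(-1)^j$ at the integers $j\in[0,k]$ within distance $w$ of $|S|/2$. By Lagrange's formula, $|P|\le B:=(2w+1)k^{2w}$ on $\{0,\dots,k\}$.

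\textbf{Step 2. Hiding a sign in a context.}
In each round, take $q$ fresh samples $(x^i,b^i)$ and an independent uniform sign $\sigma$. Put $c^i=\sigma b^i$ and $z=(x^i,c^i)_{i\le q}\in\{\pm1\}^{q(k+1)}$. Let $\mathrm{Maj}$ be the multilinear polynomial that computes the majority on $\{\pm1\}^q$, and define
\[
G(z)=\mathrm{Maj}\big(c^1P(j(x^1)),\dots,c^qP(j(x^q))\big).
\]
On the cube, $G$ is a multilinear polynomial of degree at most $q(2w+1)$. The $2^q$ coefficients of $\mathrm{Maj}$ lie in $[-1,1]$, so $|G|\le(2B)^q$ on the cube. By Parseval's identity, the coefficient vector $\widehat G$ has Euclidean norm at most $(2B)^q$.

Let $d$ be the number of multilinear monomials in $z$ of degree at most $q(2w+1)$. Let $u$ be the vector of their values, divided by $d$, and let $\theta^\star=\widehat G/(2B)^q$. Both vectors lie in $\Theta$, and
\[
\ip{\theta^\star}u=2\epsilon\,G(z),\qquad\text{where }\epsilon=\frac1{2d(2B)^q}.
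\]
The quantities $u$, $d$ and $\epsilon$ can be computed without knowing $S$. Moreover, $\log(d/\epsilon)=\cO(qw\log k)=\cO(k^{5/7}\log k)$.

Call a round \emph{bad} if $G(z)\ne\sigma$. For LPN samples, this requires an atypical $x^i$ or a majority of noisy labels. By Hoeffding's inequality, its probability is at most $2qe^{-2q}+e^{-9q/32}\le\zeta$, where $\zeta=e^{-q/4}$. Since $(\log d)^{1/6}=\cO(k^{5/42}\log k)=o(q)$, we have $2^{(\log d)^{1/6}}\zeta=o(1)$.

\textbf{Step 3. The distinguisher.}
Let $T=(d/\epsilon)^c$ for a large integer constant $c$, and let $C=\lceil100\zeta T\rceil$. Then $C=o(T)$, and the learner's loss guarantee is $o(T)$. Run the learner on the contexts above, answering each guess with $Y_t=\mathbb I\{p_t\le2\epsilon\sigma_t\}$. Output ``LPN'' if the learner respects its time bound and $p_t\sigma_t>0$ in at least $3T/4$ rounds. This takes time $2^{\cO(k^{5/7}\log k)}$, which is within the assumed bound.

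Suppose that the samples are LPN samples. By Markov's inequality, with probability at least $0.99$ there are at most $C$ bad rounds. Condition on the secret, the samples and the signs, and assume that this is the case. The learner then faces a valid instance whose corrupted rounds are the bad ones, so its expected loss is $o(T)$. A round that is not bad and has no loss satisfies $|p_t-2\epsilon\sigma_t|\le\epsilon$, and hence $p_t\sigma_t>0$. We therefore output ``LPN'' with probability at least $0.99-o(1)$.

Suppose instead that the samples are uniform. Then $\sigma_t$ is independent of $u_t$ and of the past. Each event $p_t\sigma_t>0$ has conditional probability at most $1/2$, so we output ``LPN'' with probability $o(1)$. This contradicts Assumption~\ref{ass:lpn}.
\end{proof}

\section{Open Problems}

\begin{itemize}
\item Proposition~\ref{prop:lower} needs a strong adversary, and Theorem~\ref{thm:hard} concerns the $\epsilon$-ball loss. We do not know whether an efficient pricing algorithm can pay less than order $d$ per corrupted round against a weak adversary.
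\item For the $\epsilon$-ball loss, the cost of a corrupted round in polynomial time lies between $2^{(\log d)^{1/6}}$, under Assumption~\ref{ass:lpn}, and $\cO(d)$. What is its true order?
\item Theorem~\ref{thm:warmup} needs time $\poly(d,C,\log T)$ per round, while Theorem~\ref{thm:main} needs $\poly(d,T)$. Can the smaller regret be obtained in the smaller time?
\end{itemize}

\end{document}
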